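# An exact criterion for null controllability of critically loaded many-server queues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atar and Shaikhet proved that a critically loaded, throughput suboptimal many-server system can keep its buffers empty most of the time, using preemption. We replace their hypothesis by a strictly weaker polynomial condition and prove that it is necessary and sufficient. In particular, the converse of their theorem is false. We also remove the need for preemption. We extend the conclusion to horizons $\tau\log n$ and find the critical $\tau$, apart from one degenerate case. Finally, we find the optimal general exponents for the time during which a buffer is nonempty: $n^{-1/2}$ with preemption and $n^{-1/4}$ without.

## 1. The model and earlier results

We use the model of [3], with $I$ customer classes and $J$ server pools. The scaling parameter $n$ is mostly suppressed. We write $|v|$ for the sum of the absolute values of the entries of $v$.

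Pool $j$ has $N_j$ servers. The arrival process $A_i$ is a fixed unit-rate renewal process, with positive interarrival times of finite variance, run at speed $\lambda_i^n$. The process $S_{ij}$ is Poisson with rate $\mu^n_{ij}\to\mu_{ij}$. All these processes are independent. A pair $(i,j)$ is an *activity* if $\mu_{ij}>0$. For all other pairs, $\mu_{ij}^n=0$.

A *policy* is a right-continuous process $\Psi=(\Psi_{ij})$ with nonnegative integer entries, vanishing off the activities, such that
$$
\begin{gathered}
X_i(t)=X_i(0)+A_i(t)-\sum_jD_{ij}(t),\qquad D_{ij}(t)=S_{ij}\Big(\int_0^t\Psi_{ij}\Big),\\
Y_i=X_i-\sum_j\Psi_{ij}\ge0,\qquad Z_j=N_j-\sum_i\Psi_{ij}\ge0 .
\end{gathered}\tag{1}
$$
Here $\Psi$ counts customers in service, $X$ customers in the system, $Y$ waiting customers and $Z$ idle servers. The vector $X(0)$ is deterministic.

Our lower bounds hold for all policies, even those that see the future. We construct policies of two kinds.

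- An *SCP*, as in [3], is a possibly preemptive policy for which $\Psi(t)$ is determined by $X$ and $A$ on $[0,t]$.
- A policy is *nonpreemptive* if each $\Psi_{ij}+D_{ij}$ is nondecreasing. Those constructed here observe only past arrivals and service completions. They can start from any prescribed feasible arrangement $\Psi(0-)=n\psi^*+O(\sqrt n)$, with $\psi^*$ as below.

Throughout we make Assumptions 1–3 of [3], for constants $\lambda_i,\nu_j>0$.

**(A1)** A matrix $\psi^*\ge0$ satisfies $\sum_j\mu_{ij}\psi^*_{ij}=\lambda_i$ and $\sum_i\psi^*_{ij}=\nu_j$. No $\psi\ge0$ satisfying the first set of equations has $\sum_i\psi_{ij}<\nu_j$ for every $j$. Put $x_i^*=\sum_j\psi^*_{ij}$.

**(A2)** The pairs with $\psi^*_{ij}>0$ are activities and form a spanning tree $\mathcal T$ on the classes and pools.

**(A3)** The quantities $\lambda_i^n-n\lambda_i$, $n(\mu^n_{ij}-\mu_{ij})$, $N_j-n\nu_j$ and $X_i(0)-nx_i^*$ are $O(\sqrt n)$.

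Let $\Theta[u,v]=\int_u^v1_{\{Y(t)\ne0\}}\,dt$. The model is *null controllable* if, under some sequence of policies, $\Theta[0,T]\to0$ in probability for every $T$. It is *throughput suboptimal* if some $\psi\ge0$, with row sums at most $x_i^*$ and column sums at most $\nu_j$, has $\sum\mu_{ij}\psi_{ij}>\sum\lambda_i$.

To my knowledge, the best earlier results are the following.

- Atar and Shaikhet [3, Theorem 1] proved that throughput suboptimality gives SCPs under which, for all $T$ and $\varrho>1/2$,
$$
\Theta[0,T]\to0\quad\text{and}\quad n^{-\varrho}\sup_{t\le T}|X(t)-X(0)|\to0\quad\text{in probability.}\tag{2}
$$
- Under a stronger hypothesis, Atar, Mandelbaum and Shaikhet [2, Theorems 2.3 and 2.4] obtained
$$
\mathbb P(Y=0\text{ on }[\varepsilon,T])\to1\qquad\text{for all }0<\varepsilon<T.\tag{3}
$$
Their nonpreemptive result is for $I=J=2$.
- Shaikhet [4, Theorem 2.4] proved that throughput suboptimality is necessary when $I=2$ or $J=2$. His formulation uses the time during which $|X|\ge|N|$. He treated larger networks under an additional condition on the fluid model.

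Three questions are left open in [3]: whether the converse holds, whether preemption is needed, and whether (3) can fail under throughput suboptimality. We answer all three.

## 2. Results

Let $p=(i,j)$ be any pair outside $\mathcal T$. Call $p$ *closed* if it is an activity and *open* otherwise. Adding $p$ to $\mathcal T$ creates one cycle, of even length $2k$. Split its edges alternately into sets $C_p^+\ni p$ and $C_p^-$, and define
$$
P_p(s)=\prod_{e\in C_p^+}(s+\mu_e)-\prod_{e\in C_p^-}(s+\mu_e).
$$
Call $p$ **good** if $P_p$ is nonzero and its leading coefficient is positive.

The coefficient of $s^{k-1}$ in $P_p$ is minus the path weight $\mu(p)$ of [3]. By [3, Theorem 2], the model is throughput suboptimal exactly when this coefficient is positive for some $p$. So throughput suboptimality implies that some pair is good.

**Theorem 1 (exact criterion).** *The model is null controllable if and only if some pair is good. More precisely:*

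*(a) If some pair is good, then (2) is achieved both by SCPs and by nonpreemptive policies.*

*(b) If no pair is good, then for every sufficiently small $T>0$ and every sequence of policies,*
$$\liminf_n\mathbb P(\Theta[0,T]\ge T/4)>0.$$

Next put
$$
\mathcal S=\{s\ge0:P_p(s)\le0\text{ for all }p\},\qquad s^*=\sup\mathcal S .
$$
We show in Section 3 that $0\in\mathcal S$. Clearly $s^*<\infty$ exactly when some pair is good.

**Theorem 2 (how long the effect lasts).** *Let $\tau>0$.*

*(a) If $2\tau s^*<1$, then $\Theta[0,\tau\log n]\to0$ in probability under suitable SCPs, and also under suitable nonpreemptive policies.*

*(b) If $2\tau s>1$ for some interior point $s$ of $\mathcal S$, then no sequence of policies achieves this.*

Thus the critical horizon is $(\log n)/(2s^*)$, unless $s^*$ is a positive isolated point of $\mathcal S$. That exception requires $s^*$ to be a multiple root of one nonzero $P_p$, or a common root of two. In that case we prove sharpness only under an extra requirement on the policies (Section 6.3).

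**Theorem 3 (how small the queues can be).**

*(a) If some closed pair is good, the policies in Theorem 1(a) can be chosen to satisfy (3) and also $n^{-1/2}\int_0^T|Y|\to0$ in probability for every $T$. If no closed pair is good, then for every $T>0$ and every sequence of policies,*
$$\liminf_n\mathbb P\Big(\int_0^T|Y|\ge\sqrt n\Big)>0.$$

*(b) If some pair is good, the policies in Theorem 1(a) can be chosen so that, for a constant $C$ and all $0<\varepsilon<T$, with probability tending to one,*
$$
\Theta[\varepsilon,T]\le\begin{cases}n^{-1/2}(\log n)^C&\text{for the SCPs,}\\ n^{-1/4}(\log n)^C&\text{for the nonpreemptive policies.}\end{cases}
$$

*(c) Suppose that, for every closed $p$, $P_p$ is identically zero or negative on $[0,\infty)$. For every $\varepsilon>0$ there are $T,c>0$ and events of probability bounded away from zero for large $n$, on which*
$$
\Theta[\varepsilon,T]\ge\begin{cases}cn^{-1/2}&\text{under every policy,}\\ cn^{-1/4}&\text{under every nonpreemptive policy.}\end{cases}
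$$

### A counterexample to the converse

Take
$$
\mu=\begin{pmatrix}2&0&1\\5&9&0\\0&7&2\end{pmatrix},\quad
\psi^*=\begin{pmatrix}1&0&0\\1&1&0\\0&1&1\end{pmatrix},\quad
\lambda=(2,14,9),\quad \nu=(2,2,1),
$$
so that $x^*=(1,2,2)$. Condition (A2) is clear.

For $y=(35,14,18)$ and $z=(70,126,36)$ we have $y_i\mu_{ij}\le z_j$, with equality exactly on $\mathcal T$. Any $\psi\ge0$ with $\sum_j\mu_{ij}\psi_{ij}=\lambda_i$ therefore satisfies
$$\sum_jz_j\sum_i\psi_{ij}\ge y\cdot\lambda=428=z\cdot\nu.$$
This proves (A1). If the column sums of $\psi$ are also at most $\nu_j$, then $\psi$ is supported on $\mathcal T$ and fills every pool, so $\psi=\psi^*$. Hence the uniqueness assumption of [2, 4] holds too.

For $u=(0,3,1)$ and $v=(2,6,1)$ we have $\mu_{ij}\le u_i+v_j$ and $u\cdot x^*+v\cdot\nu=25=\sum_i\lambda_i$. So the model is throughput **optimal**. However,
$$
P_{(1,3)}(s)=(s+1)(s+5)(s+7)-(s+2)^2(s+9)=7s-1 .
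$$
The closed pair $(1,3)$ is good. The model is therefore null controllable, even in the sense (3) and without preemption. By Proposition 7(i) below, it is also null controllable in the formulation of [4].

No such example exists when $\min(I,J)\le2$. Then every cycle has length four, so $P_p(s)=-\mu(p)s+P_p(0)$ with $P_p(0)\le0$.

### Example 2 of [3]

This throughput suboptimal model has one open pair, with polynomial $3s-12$, and one closed pair, with polynomial $-7s-16$. Its critical horizon is $\frac18\log n$. Theorem 3(c) applies, so the exponents in Theorem 3(b) cannot be improved. It also shows that (3) is impossible for this model, which confirms the belief stated in [3].

## 3. Algebraic preliminaries

Below, $c$ and $C$ are positive constants that may change from line to line, and $\partial=d/dt$.

Choose polynomials $a_i$ and $b_j$ with
$$b_j=(s+\mu_{ij})a_i\qquad\text{for }(i,j)\in\mathcal T.$$
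To do so, give one pool the weight $1$, propagate along the tree, and multiply all weights by $\prod_{e\in\mathcal T}(s+\mu_e)$. Each weight is then a product of factors $s+\mu_e$ with $e\in\mathcal T$, so it is monic and positive on $[0,\infty)$. The $b_j$ have a common degree $d$, and the $a_i$ have degree $d-1$.

For every pair put
$$
g_{ij}=(s+\mu_{ij})a_i-b_j.\tag{4}
$$
This vanishes on $\mathcal T$. For $p=(i,j)\notin\mathcal T$, following the tree path from $i$ to $j$ gives
$$g_p=a_iP_p\Big/\prod_{e\in C_p^+\setminus\{p\}}(s+\mu_e).$$
So $g_p$ and $P_p$ have the same sign at every $s\ge0$.

**Lemma 4.** *Let $s_0>0$, and let $\mathcal P$ be a set of pairs outside $\mathcal T$ such that*
$$
\max_{p\in\mathcal P}P_p(s)>0\qquad\text{for all }s\ge s_0.\tag{5}
$$
*Then there are polynomials $Q$ and $Q_{ij}$ with*
$$
\sum_j(s+\mu_{ij})Q_{ij}=0\ \text{ for all }i,\qquad \sum_iQ_{ij}=-Q\ \text{ for all }j.\tag{6}
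$$
*Moreover, $Q$ and the $Q_p$ with $p\in\mathcal P$ are positive on $[s_0,\infty)$, and $Q_p=0$ for $p\notin\mathcal T\cup\mathcal P$.*

*Proof.* Put $\tilde g_p=g_p/(1+s)^{\deg g_p}$, with $\deg0=0$. These functions are continuous on the compact interval $[s_0,\infty]$. By (5), some $p\in\mathcal P$ is good, so $\max_{p\in\mathcal P}\tilde g_p$ is positive at $\infty$ as well. Hence this maximum is at least some $c>0$ throughout. Take $M>\max_p\sup|\tilde g_p|$. For a large integer $r$,
$$
\sum_{p\in\mathcal P}(M+\tilde g_p)^r\tilde g_p\ge c(M+c)^r-IJM^{r+1}>0 .
$$
Therefore the rational functions
$$
q_p=\frac{(M+\tilde g_p)^r}{(1+s)^{\deg g_p}}\quad(p\in\mathcal P),\qquad q=\frac{\sum_{p\in\mathcal P}g_pq_p}{\sum_jb_j}
$$
are positive on $[s_0,\infty)$. Set $q_p=0$ for the other pairs outside $\mathcal T$.

Now solve (6), with $q$ and $q_{ij}$ in place of $Q$ and $Q_{ij}$, for the entries on $\mathcal T$. Root the tree at a pool and work inward from the leaves. The equation at each nonroot vertex determines the entry on the edge to its parent. The equation at the root then holds as well, because (4) gives
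$$
0=\sum_ia_i\sum_j(s+\mu_{ij})q_{ij}=\sum_jb_j\Big(\sum_iq_{ij}+q\Big).
$$
All denominators that occur are positive on $[0,\infty)$. Multiplying by their product finishes the proof. ∎

The same elimination shows that $0\in\mathcal S$. If $P_p(0)>0$, perform it at $s=0$, with $q_p=1$ and all other entries outside $\mathcal T$ equal to zero. Then $q>0$, and $\psi^*+\epsilon(q_{ij})$ contradicts (A1) for small $\epsilon>0$.

The next lemma turns positivity in $s$ into positivity in time. Its proof adapts Pólya's classical argument for positive forms [5].

**Lemma 5.** *Let the polynomial $R$ be positive on $[s_0,\infty)$. For every sufficiently large integer $\ell$, the function $\phi(t)=t^\ell e^{s_0t}$ satisfies $R(\partial)\phi\ge c\phi$ on $(0,\infty)$.*

*Proof.* Write $R(s_0+u)=\sum_{k=0}^{\deg R}r_ku^k$. This is at least $2c\sum_{k=0}^{\deg R}u^k$ for all $u\ge0$, for some $c>0$. With $u=\ell/t$,
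$$
\frac{R(\partial)\phi}{\phi}=\sum_kr_k\,\frac{\ell(\ell-1)\cdots(\ell-k+1)}{\ell^k}\,u^k .
$$
For large $\ell$, each coefficient differs from $r_k$ by at most $c$. ∎

## 4. The noise

Only one probabilistic estimate is needed. For $\kappa\ge0$ define
$$
\Gamma_\kappa=\sup_{t\ge0}\frac{\sum_i|A_i(t)-n\lambda_it|+\sum_{(i,j)}|S_{ij}(nt)-n\mu_{ij}t+\kappa\sqrt n\,(t\wedge1)|}{\sqrt n\,(1+t)},
$$
where the second sum is over activities.

**Lemma 6.** *We have $\sup_n\mathbb E\Gamma_0<\infty$. There is also a constant $K$ such that $\liminf_n\mathbb P(\Gamma_\kappa\le K)>0$ for every $\kappa$.*

*Proof.* A unit-rate renewal process $\mathsf N$ with finite interarrival variance satisfies
$$\mathbb E\sup_{u\le v}|\mathsf N(u)-u|\le C(1+\sqrt v).$$
This follows from Doob's inequality and Wald's second identity, applied to the centered partial sums stopped at $\mathsf N(v)+1$. Summing over dyadic time intervals and using (A3) gives the first claim.

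For the second claim, consider three independent events.

1. $\sum_i|A_i(t)-n\lambda_it|\le K'\sqrt n(1+t)$ for all $t$.
2. $\sum_{(i,j)}|S_{ij}(n+nt)-S_{ij}(n)-n\mu_{ij}t|\le K'\sqrt n(1+t)$ for all $t$.
3. $\sup_{t\le1}|n^{-1/2}(S_{ij}(nt)-n\mu^n_{ij}t)+\kappa t|<1$ for every activity.

For a large $K'$, the first two have probability at least $1/2$ each. The probability of the third has positive lower limit, by Donsker's theorem and the full support of Wiener measure. On their intersection, $\Gamma_\kappa$ is bounded by a constant independent of $\kappa$. ∎

For any policy, put $\xi=\Psi-n\psi^*$ and
$$
w_i(t)=X_i(0)-nx_i^*+A_i(t)-n\lambda_it-\sum_j\Big(D_{ij}(t)-\mu_{ij}\int_0^t\Psi_{ij}\Big).
$$
By (1) and (A1),
$$
X_i(t)=nx_i^*+w_i(t)-\sum_j\mu_{ij}\int_0^t\xi_{ij}.\tag{7}
$$
Since $\int_0^t\Psi_{ij}\le Cnt$, we also have
$$
|w_i(t)-\kappa\sqrt n\,U_i(t)|\le C(1+\Gamma_\kappa)\sqrt n\,(1+t),\qquad U_i(t):=\sum_j\Big(1\wedge\frac1n\int_0^t\Psi_{ij}\Big).\tag{8}
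$$

## 5. Construction of the policies

Write $L=\log n$.

**Proposition 7.** *Assume (5). There is a constant $m$ with the following property. Let $1\le T_n=O(L)$, $\delta=\delta_n\in(0,1)$ and $M_n=\sqrt n\,L^me^{s_0T_n}$. If $M_n/\delta=o(n)$, there are SCPs satisfying (i)–(iii) below. If $M_n/\delta^2=o(n)$, there are nonpreemptive policies satisfying them.*

*(i) With probability tending to one, $\sup_{t\le T_n}|X(t)-nx^*|\le M_n$, and $|X|<|N|$ on $[1/L,T_n]$. Also, $n^{-1/2}\sup_{t\le1}(|X|-|N|)^+$ is tight.*

*(ii) With probability tending to one, $\Theta[1/L,T_n]\le2\delta T_n$.*

*(iii) If all pairs in $\mathcal P$ are closed, then $\mathbb P(Y=0\text{ on }[1/L,T_n])\to1$, and $n^{-1/2}\sup_{t\le1}|Y|$ is tight.*

*Proof.* We build a deterministic plan that leaves spare capacity in every pool, and then track it.

**Step 1: a smooth plan.** Take the polynomials of Lemma 4. Let $\ell$ exceed all their degrees, and be large enough for Lemma 5 to apply to $Q$, $Q_p$ and $sQ_p$ for $p\in\mathcal P$. Set
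$$
\phi(t)=\sqrt n\,L^{\ell+2}t^\ell e^{s_0t},\qquad\bar\sigma_{ij}=Q_{ij}(\partial)\phi,\qquad z=Q(\partial)\phi\ge c\phi .
$$
Then $\bar\sigma(0)=0$, $\sum_j(\partial+\mu_{ij})\bar\sigma_{ij}=0$ and $\sum_i\bar\sigma_{ij}=-z$. For $p\notin\mathcal T$, the function $\bar\sigma_p$ is nonnegative and nondecreasing. Moreover,
$$
z(t)\ge c\sqrt n\,L^2\quad\text{and}\quad|\bar\sigma(t)|\le CL^\ell z(t)\qquad\text{for }t\ge1/L.\tag{9}
$$

**Step 2: pulses.** Mass placed on an open pair represents waiting customers. Following the idea of [3], we concentrate it in short time intervals.

Put $h=L^{-\ell-1}$. Let $\chi=1$ on $[0,1/L]$. After that, let $\chi$ be an $h$-periodic train of symmetric triangular pulses of base $\delta h$ and height $2/\delta$, with the phase chosen to make $\chi$ continuous. Each period has mean one, so $|\int_u^v(\chi-1)|\le h$ for all $u,v$.

For each open $p\in\mathcal P$, put $\eta_p=(\chi-1)\bar\sigma_p$. Let $\pi^p$ be the matrix equal to $\pm1$ on $C_p^\pm$ and zero elsewhere. Its row and column sums vanish. For each class $i$, fix a tree neighbor $j(i)$ and write $\mu_i=\mu_{i,j(i)}$. With sums over open $p\in\mathcal P$, define
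$$
\begin{aligned}
\rho_i(t)&=-\sum_p\Big(\sum_j\mu_{ij}\pi^p_{ij}\Big)\int_0^te^{-\mu_i(t-u)}\eta_p(u)\,du,\\
\sigma_{ij}&=\bar\sigma_{ij}+\sum_p\pi^p_{ij}\eta_p+1_{\{j=j(i)\}}\rho_i .
\end{aligned}
$$
The correction $\rho_i$ restores the balance equation $\sum_j(\partial+\mu_{ij})\sigma_{ij}=0$. Hence
$$
\sum_j\Big(\sigma_{ij}(t)+\mu_{ij}\int_0^t\sigma_{ij}\Big)=0.\tag{10}
$$

The function $u\mapsto e^{-\mu_i(t-u)}\bar\sigma_p(u)$ is nonnegative and nondecreasing. The second mean value theorem therefore gives $|\rho(t)|\le Ch|\bar\sigma(t)|$. Also $\rho=0$ on $[0,1/L]$. By (9), for large $n$,
$$
\sum_i\sigma_{ij}(t)\le-z(t)/2\qquad\text{for all }j\text{ and }t\ge0.\tag{11}
$$

On $[0,T_n]$ we have $|\bar\sigma|+|\partial\bar\sigma|\le C\sqrt nL^{2\ell+2}e^{s_0T_n}$ and $|\partial\chi|\le4L^{\ell+1}/\delta^2$. Taking $m=3\ell+4$, we obtain, uniformly on this interval,
$$
\Big|\sum_j\sigma_{ij}\Big|=o(M_n),\qquad|\sigma|=o(M_n/\delta),\qquad|\partial\sigma|=o(M_n/\delta^2).\tag{12}
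$$

Define the planned occupancies and queues by
$$
\psi_{ij}=n\psi^*_{ij}+\sigma_{ij}\quad\text{for activities }(i,j),\qquad y_i=\sum_{j:\mu_{ij}=0}\sigma_{ij}=\chi\sum_{j:\mu_{ij}=0}\bar\sigma_{ij}.
$$
All are nonnegative on $[0,T_n]$ for large $n$. The set of $t\in[1/L,T_n]$ with $y(t)\ne0$ has measure at most $2\delta T_n$. If all pairs in $\mathcal P$ are closed, then $y\equiv0$.

**Step 3: the policies.** Both policies hold some customers back and assign the others to activities. Let $V_{ij}$ be the number assigned to $(i,j)$. Each pool serves as many of its assigned customers as it can. Thus $W=V-\Psi\ge0$ satisfies
$$\sum_iW_{ij}=\Big(\sum_iV_{ij}-N_j\Big)^+.$$
Put $\omega(t)=(1+\Gamma_0)\sqrt n\,(1+t)$.

*The SCP.* Write $[f]$ for the right-continuous version of $\lfloor f\rfloor$. It exists for the functions above, since they are piecewise exponential polynomials. Hold $[y_i]$ class-$i$ customers. Assign $[\psi_{ij}]$ to each activity with $j\ne j(i)$, and assign the remainder to $j(i)$. Pools serve their customers in a fixed class order. If any of these numbers is negative, use the fallback $\Psi=0$.

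Then $\Psi(t)$ is a function of $(t,X(t))$ and is right-continuous, so this is an SCP. Put $\Delta_i=X_i-nx_i^*-\sum_j\sigma_{ij}$. By (7), (10) and the definition of $V$,
$$
\Delta_i=w_i+\sum_j\mu_{ij}\int_0^t(\psi_{ij}-\Psi_{ij}),\qquad V_{ij}-\psi_{ij}=1_{\{j=j(i)\}}\Delta_i+O(1).\tag{13}
$$

*The nonpreemptive policy.* For each activity, let $R_{ij}(t)=\sigma_{ij}(t)+\mu_{ij}\int_0^t\psi_{ij}$ be the planned cumulative input. It is continuous and nondecreasing on $[0,T_n]$. On tree edges this follows from (12) and $M_n/\delta^2=o(n)$. On closed pairs it follows from the monotonicity of $\sigma_p=\bar\sigma_p$. By (10),
$$\sum_jR_{ij}(t)=n\lambda_it-y_i(t).$$

Release class-$i$ customers from a holding buffer so that the number released by time $t$ is
$$
\Lambda_i(t)=\Big\lfloor\sup_{u\le t\wedge T_n}\big(Y_i(0-)+A_i(u)-y_i(u)\big)\Big\rfloor .
$$
This never exceeds the number of customers available. For $t\le T_n$, no class-$i$ customer is held when $y_i(t)=0$. Since $\sum_jR_{ij}$ is nondecreasing, $|\Lambda_i-\sum_jR_{ij}|\le C\omega$.

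List the jumps of the functions $\lfloor R_{ij}\rfloor$ on $[0,T_n]$ in time order, label each by its pool $j$, and continue the list with labels $j(i)$. Send the $k$th released class-$i$ customer to the pool named by the $k$th label. Each pool serves first come, first served, without interruption.

Let $B_{ij}(t)$ count the class-$i$ customers sent to pool $j$ by time $t$. The first $\sum_j\lfloor R_{ij}(t)\rfloor$ labels contain $j$ exactly $\lfloor R_{ij}(t)\rfloor$ times. Hence $|B_{ij}-R_{ij}|\le C\omega$ on $[0,T_n]$. Since $V_{ij}=\Psi_{ij}(0-)+B_{ij}-D_{ij}$, the errors $\Delta_{ij}=V_{ij}-\psi_{ij}$ satisfy
$$
\Delta_{ij}=\mu_{ij}\int_0^t(\psi_{ij}-\Psi_{ij})+O(\omega(t)).\tag{14}
$$

**Step 4: the errors.** Work on the event $\{\Gamma_0\le L^{1/2}\}$, whose probability tends to one. On it, $\omega(T_n)=O(\sqrt nL^{3/2})$. For the SCP, we first argue only up to the first fallback.

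Substitute $\Psi=V-W$ in (13) or (14). Each coordinate $f$ of $\Delta$ then solves $f+\mu\int_0^tf=v$, where $\mu>0$ and $|v(t)|\le C\omega(t)+C\int_0^t|W|$. The solution is
$$f(t)=v(t)-\mu\int_0^te^{-\mu(t-u)}v(u)\,du,$$
so $|f(t)|\le2\sup_{[0,t]}|v|$. Together with (11), this gives
$$
|\Delta(t)|\le C\omega(t)+C\int_0^t|W|,\qquad|W(t)|\le J\big(C|\Delta(t)|+C\sqrt n-z(t)/2\big)^+.\tag{15}
$$

Gronwall's inequality yields $|\Delta|+|W|\le C\omega(1)$ on $[0,1]$. Suppose $W\neq0$ somewhere in $[1/L,T_n]$. By right-continuity and integrality there is a first such time $t$. The first inequality in (15) gives $|\Delta(t)|=O(\sqrt nL^{3/2})$. The second, with (9), then gives $W(t)=0$, a contradiction. Thus $W=0$ on $[1/L,T_n]$, and $|\Delta(t)|\le C\omega(t)$ on $[0,T_n]$.

For the SCP, this bound on $\Delta$ also holds at a first fallback time, because the first equation in (13) involves only earlier values of $\Psi$. A fallback requires $|\Delta|\ge cn$, so none occurs in $[0,T_n]$.

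Under both policies the number of class-$i$ customers held is $y_i+O(\omega)$. Hence $X_i=nx_i^*+\sum_j\sigma_{ij}+O(\omega)$. With (9), (11) and (12), this proves (i). Whenever $y=0$, we have $|Y|=|W|$, which proves (ii) and (iii). ∎

**Proof of the positive statements.** Let $p$ be a good pair, chosen closed if possible. Take $\mathcal P=\{p\}$, a large $s_0$, and $T_n=\log\log n$. Then $M_n=\sqrt nL^{m+s_0}$. Apply Proposition 7 with $\delta=LM_n/n$ for the SCPs, and with $\delta=(LM_n/n)^{1/2}$ for the nonpreemptive policies. Since the initial interval has length $1/L\to0$, this proves Theorem 1(a), Theorem 3(b) and the first half of Theorem 3(a).

For Theorem 2(a), choose $s^*<s_0<1/(2\tau)$ and let $\mathcal P$ contain all pairs outside $\mathcal T$. Then (5) holds. Take $T_n=\tau L$, so that $M_n=n^{1/2+\tau s_0}L^m$, and take $\delta=(LM_n/n)^{1/2}$. With probability tending to one,
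$$\Theta[0,T_n]\le1/L+2\delta T_n\to0.\qquad∎$$

## 6. Lower bounds

We argue pathwise, for an arbitrary policy, on the event $E_\kappa=\{\Gamma_\kappa\le K\}$ of Lemma 6. Constants do not depend on $\kappa$, $n$ or the policy. We choose $\kappa$ large first, and then let $n\to\infty$.

By (1) and (7),
$$
Y_i+\sum_j\Big(\xi_{ij}+\mu_{ij}\int_0^t\xi_{ij}\Big)=w_i,\qquad\sum_i\xi_{ij}=N_j-n\nu_j-Z_j.\tag{16}
$$
Outside $\mathcal T$ we have $\xi_p=\Psi_p\ge0$, and this is zero for open $p$.

**Lemma 8.** *Fix $t_0>0$. On $E_\kappa$, if $|Y|\le n|x^*|/2$ on a subset of $[0,t_0]$ of measure at least $t_0/4$, then $|U(t_0)|\ge c(t_0)>0$ for large $n$.*

*Proof.* Let $B=n^{-1}\int_0^{t_0}|\Psi|$. By (7) and (8), $|X|\ge n(|x^*|-CB-o(1))$ on $[0,t_0]$. On the given subset, $|\Psi|=|X|-|Y|\ge n(|x^*|/3-CB)$. Hence $B\ge(t_0/4)(|x^*|/3-CB)$, which bounds $B$ below. Finally, $|U(t_0)|\ge B\wedge1$. ∎

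### 6.1 An identity for the excess population

The following identity extends Atar's integral formula for treelike networks [1, Theorem 2] to activities outside the tree.

A rational function $F$ that is bounded at infinity can be written $F=F(\infty)+\hat k$. Here $k$ is an exponential polynomial, called the kernel of $F$, and the hat denotes Laplace transform. Define $F[v]=F(\infty)v+k*v$. Products of rational functions correspond to compositions of these operators, and $1/s$ corresponds to integration.

Fix a pool $j_0$ and put
$$\alpha_i=sa_i/b_{j_0},\qquad\beta_j=b_j/b_{j_0},\qquad\gamma_{ij}=-g_{ij}/b_{j_0}.$$
By (4), $\alpha_i(1+\mu_{ij}/s)=\beta_j-\gamma_{ij}$. Apply $\alpha_i$ to the first equation in (16), sum over $i$, and use the second equation. For $H:=|Y|-|Z|=|X|-|N|$, this gives
$$
H=\sum_i(1-\alpha_i)[Y_i]+\sum_j(\beta_j-1)[Z_j]+\sum_{p\text{ closed}}\gamma_p[\Psi_p]+G,
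$$
where
$$G=\sum_i\alpha_i[w_i]-\sum_j\beta_j[N_j-n\nu_j].$$
Discard the terms whose rational function is identically zero, and abbreviate the identity as
$$
H=\sum_rF_r[v_r]+G=\sum_rk_r*v_r+G,\qquad v_r\ge0.\tag{17}
$$
Each $F_r$ vanishes at infinity and has only negative real poles. So each $k_r$ is bounded and integrable.

The key sign property is
$$
s\in\mathcal S\ \text{ and }\ b_{j_0}(s)=\min_jb_j(s)\quad\Longrightarrow\quad F_r(s)\ge0\text{ for all }r.\tag{18}
$$
This is immediate for $\beta_j-1$ and $\gamma_p$. For the remaining terms, use $1-\alpha_i=(\mu_{ij_0}a_i-g_{ij_0})/b_{j_0}$.

### 6.2 Proof of Theorem 1(b)

If no pair is good, $\mathcal S$ contains all large $s$. Choose $j_0$ to minimize $b_j(s)$ for all large $s$. By (18), each $F_r$ is asymptotic at infinity to $c_rs^{-m_r}$, with $c_r>0$ and $m_r\ge1$. Hence $k_r(t)\sim c_rt^{m_r-1}/(m_r-1)!$ as $t\downarrow0$.

The kernel of $a_i/b_{j_0}$ equals $1$ at zero. So for all small $T$, these kernels are at least $1/2$ on $[0,T]$, and all $k_r$ are nonnegative there. Since $U_i$ is Lipschitz and nondecreasing, with $U_i(0)=0$,
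$$\alpha_i[U_i]=(a_i/b_{j_0})[\partial U_i]\ge U_i/2\quad\text{on }[0,T].$$
Now (8) and (17) give
$$
|Y(t)|\ge H(t)\ge G(t)\ge\sqrt n\,\big(\kappa|U(t)|/2-C\big),\qquad t\le T.
$$

Suppose $\Theta[0,T]<T/4$. Then Lemma 8 gives $|U(T/2)|\ge c$. For large $\kappa$, it follows that $Y\ne0$ throughout $[T/2,T]$, a contradiction. So $\Theta[0,T]\ge T/4$ on $E_\kappa$, and Lemma 6 finishes the proof. ∎

### 6.3 Proof of Theorem 2(b)

Move $s$ slightly within $\mathcal S$, keeping $2\tau s>1$, so that it is not a zero of any $F_r$ for any choice of $j_0$. Choose $j_0$ to minimize $b_j(s)$. By (18), every $F_r(s)$ is strictly positive.

Put $\theta=\Theta[0,\tau\log n]$ and suppose $\theta\le1/2$. On $E_\kappa$, the processes $v_r$ and $H$ are $O(n(1+t))$, so $\mathcal V=\sum_r\hat v_r(s)$ is finite. Lemma 8 gives $|U(1)|\ge c$. Since $\alpha_i(s)>0$, taking Laplace transforms in (17) and using (8) yields
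$$
\hat H(s)\ge c\mathcal V+\sqrt n\,(c\kappa-C).\tag{19}
$$

We next bound $\hat H(s)$ from above. The kernels are bounded, and $|G(t)|\le C(1+\kappa)\sqrt n(1+t)$. So (17) gives
$$
e^{-st}H(t)\le C\mathcal V+C(1+\kappa)\sqrt n\qquad\text{for all }t.
$$
Also $H\le0$ whenever $Y=0$. Times beyond $\tau\log n$ contribute $O(n^{1-\tau s}\log n)=o(\sqrt n)$ to $\hat H(s)$. Therefore
$$
\hat H(s)\le\theta\big(C\mathcal V+C(1+\kappa)\sqrt n\big)+o(\sqrt n).\tag{20}
$$

Fix $\kappa$ so that $c\kappa-C\ge2$ in (19). For large $n$,
$$c\mathcal V+\sqrt n\le\theta\big(C\mathcal V+C(1+\kappa)\sqrt n\big).$$
Thus $\theta$ is bounded below on $E_\kappa$ by a positive constant independent of $n$. ∎

*Remark on the isolated case.* Suppose we also require $n^{-1/2}\int_0^{\tau\log n}H^+\to0$ in probability. Our policies satisfy this by Proposition 7(i). The threshold is then $1/(2s^*)$ even when $s^*>0$ is isolated. Indeed, (18) at $s=s^*$ still gives (19) without the term $c\mathcal V$. If $2\tau s^*>1$, this contradicts $\hat H(s^*)\le\int_0^{\tau\log n}H^++o(\sqrt n)$.

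### 6.4 The lower bounds in Theorem 3

Let $\mathcal R$ consist of the polynomials $a_i$ and $b_j$, together with the nonzero $-g_p$ for closed $p$.

**Lemma 9.** *Let $0\le t_0\le T/4$. Suppose $f$ is smooth on $[0,T]$, is constant on $[0,t_0]$, and vanishes at $T$ together with its first $d$ derivatives. Suppose also that $R(-\partial)f>0$ on $[0,T)$ for every $R\in\mathcal R$. Then, for large $\kappa$ and $n$, we have $\int_{t_0}^T|Y|\ge\sqrt n$ on $E_\kappa$.*

*Proof.* Put $f_i=a_i(-\partial)f$. Then $f_i(T)=0$, and (4) gives $-f_i'+\mu_{ij}f_i=(b_j+g_{ij})(-\partial)f$. Multiply the first equation in (16) by $-f_i'$, integrate by parts over $[0,T]$, and sum over $i$:
$$
\begin{aligned}
\sum_i\int(-f_i')Y_i={}&\sum_j\int\big(b_j(-\partial)f\big)(Z_j-N_j+n\nu_j)\\
&+\sum_{p\text{ closed}}\int\big(-g_p(-\partial)f\big)\Psi_p+\sum_i\int(-f_i')w_i .
\end{aligned}
$$
The terms containing $Z_j$ and $\Psi_p$ are nonnegative. Also, $f_i'=0$ on $(0,t_0)$, and $\int(-f_i')U_i=\int f_i\,\partial U_i\ge cU_i(T/2)$. By (8),
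$$
C\int_{t_0}^T|Y|\ge\sqrt n\,\big(c\kappa|U(T/2)|-C\big).
$$
If $\int_{t_0}^T|Y|<\sqrt n$, then $|Y|\le n|x^*|/2$ on all of $[T/4,T/2]$ except a set of measure $o(1)$. Lemma 8 gives $|U(T/2)|\ge c$, which is a contradiction for large $\kappa$. ∎

**Second half of Theorem 3(a).** If no closed pair is good, all members of $\mathcal R$ are positive on some interval $[s_0,\infty)$. By Lemma 5, for large $\ell$ the function $f(t)=(T-t)^\ell e^{s_0(T-t)}$ satisfies the hypotheses of Lemma 9 with $t_0=0$. ∎

**Theorem 3(c).** Now all members of $\mathcal R$ are positive on $[0,\infty)$. Choose $\ell>d$ as in Lemma 5, with $s_0=0$. Fix a smooth function $\vartheta$ with $\vartheta=0$ on $[0,2\varepsilon]$ and $\vartheta(t)=t$ for $t\ge3\varepsilon$. Put
$$f(t)=(1-\vartheta(t)/T)^\ell.$$
On $[3\varepsilon,T)$, Lemma 5 gives $R(-\partial)f>0$ for all $R\in\mathcal R$. On $[0,3\varepsilon]$, we have $R(-\partial)f\to R(0)>0$ uniformly as $T\to\infty$. So for a large fixed $T$, Lemma 9 gives
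$$\int_{2\varepsilon}^T|Y|\ge\sqrt n\qquad\text{on }E_\kappa.$$

Put $\theta=\Theta[\varepsilon,T]$. Since $|Y|\le Cn$ on $[0,T]$, we get $\theta\ge cn^{-1/2}$.

Finally, let the policy be nonpreemptive. We may assume $\theta<\varepsilon/2$. For each $t\in[2\varepsilon,T]$, there is then a time $u\in[t-2\theta,t]$ with $Y(u)=0$. Without preemption, queues grow only through arrivals. Hence, on $E_\kappa$,
$$
|Y(t)|\le|A(t)-A(u)|\le Cn\theta+C\sqrt n .
$$
Integrating over the times at which $Y\neq0$ gives $\sqrt n\le\theta(Cn\theta+C\sqrt n)$. Therefore $\theta\ge cn^{-1/4}$. ∎
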